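\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Non-stable ends of manifolds and 2-dimensional polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an inward tame end of a PL $n$-manifold ($n\ge5$) becomes an open collar when a suitable closed 2-dimensional polyhedron is deleted. The fundamental group at infinity is perfectly semistable exactly when it can be made stable by deleting arbitrarily distant polyhedra with no compactly supported cohomology. This gives a form of the pseudo-collar theorem of Guilbault and Guilbault--Tinsley that involves no finiteness obstruction and holds in dimension 5 for all fundamental groups. The bounds 2 and 5 are sharp.
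\end{abstract}

\maketitle

\section{Introduction}

Siebenmann's thesis \cite{S1} decides when an end of a high-dimensional manifold is an open collar. It requires a stable fundamental group at infinity, and so does not apply to such examples as the universal covers of Davis \cite{Da}. For these, Guilbault \cite{G} proposed a weaker structure. A manifold neighborhood of infinity $U$ is a \emph{homotopy collar} if $\partial U\hookrightarrow U$ is a homotopy equivalence, and a \emph{pseudo-collar} if it also contains arbitrarily small neighborhoods of this kind. The Main Existence Theorem of \cite{G} produces a pseudo-collar in dimensions $\ge7$ from the three conditions below, together with semistability of $\pi_2$ at infinity. It was later sharpened as follows.

\begin{theorem}[Guilbault--Tinsley \cite{GT2}]\label{GT}
A one ended manifold $M^n$ with compact boundary, $n\ge6$, is pseudo-collarable if and only if
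\begin{enumerate}
\item $M$ is inward tame,
\item $\pi_1(\varepsilon(M))$ is perfectly semistable, and
\item $\sigma_\infty(M)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Gu \cite{Gu} extended this to noncompact boundaries, and \cite{GT3} treats a weakening of Condition 2. In dimension 5, Theorem \ref{GT} is known topologically when the groups involved are good in the sense of \cite{FQ}; see \cite[Remark 2]{GT2}. According to \cite{O}, no group containing a nonabelian free group is good. This excludes the free products that occur at infinity in Davis's examples.
\end{remark}

In this paper we determine what is true in all dimensions $n\ge5$, for arbitrary groups, when Condition 3 is dropped, and when Conditions 2 and 3 are both dropped. We also strengthen the conclusion when all three hold. We work in the PL category, and $M$ always denotes a connected one ended $n$-manifold with compact, possibly empty, boundary. Two definitions are needed.

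A \emph{2-polyhedron} in $M$ is a subpolyhedron $X\subset\Int M$ of dimension at most 2 that is closed in $M$. We call it \emph{c-acyclic} if $H^*_c(X;L)=0$ for every local coefficient system $L$ on $X$. Deleting such an $X$ does not change the homotopy type of a neighborhood containing it, but it can change the fundamental group at infinity.

A clean neighborhood of infinity $U$ is a \emph{periodic homotopy collar} if there is a compactly supported homeomorphism $h$ of $M$, with $h(U)\subset\Int U$, such that
\begin{itemize}
\item $\partial U\hookrightarrow U$ and $h(U)\hookrightarrow U$ induce isomorphisms on $\pi_1$, and
\item the inclusion into $U$ of $Y=U-\bigcap_{m\ge0}h^m(U)$ is a homotopy equivalence.
\end{itemize}
The set $Y$ is relatively compact, and is the union of the translates of the compact cobordism $U-\Int h(U)$. A homotopy collar is the special case in which $h$ is a push along a bicollar of $\partial U$, so that $Y=\partial U\times[0,1)$.

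\begin{theorem}[Main Theorem]\label{main}
For $n\ge5$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is inward tame and $\pi_1(\varepsilon(M))$ is perfectly semistable.
\item[(b)] The interior of every neighborhood of infinity contains a c-acyclic 2-polyhedron $X$ such that $M-X$ is one ended and inward tame, with stable fundamental group at infinity.
\item[(c)] $M$ has arbitrarily small periodic homotopy collar neighborhoods of infinity.
\end{enumerate}
If in addition $\sigma_\infty(M)=0$, then $\sigma_\infty(M-X)=0$ in \textup{(b)}.
\end{theorem}

Pseudo-collars themselves turn out to be open collars away from a c-acyclic polyhedron.

\begin{theorem}\label{pseudo}
Let $n\ge5$. Every pseudo-collar $U$ in $M$ contains in its interior a c-acyclic 2-polyhedron $X$ with
\[U-X\approx\partial U\times[0,\infty).\]
Conversely, $M$ is pseudo-collarable if the interior of every neighborhood of infinity contains a c-acyclic 2-polyhedron $X$ with $M-X$ collarable.
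\end{theorem}

For $n\ge6$ and under Conditions 1--3, Siebenmann's theorem applies directly to the manifold $M-X$ in (b). So Theorems \ref{main} and \ref{pseudo} contain the existence half of Theorem \ref{GT}, with a stronger conclusion. For $n=5$ they reduce pseudo-collarability to collarability of stable ends, whatever the groups may be. These stable ends do not depend on the choice of $X$, in the sense of Proposition \ref{unique}.

If $X$ is allowed to have cohomology, Condition 1 alone is enough.

\begin{theorem}\label{tame}
Let $n\ge5$. Then $M$ is inward tame if and only if there are arbitrarily small clean neighborhoods of infinity $U$ and 2-polyhedra $X\subset\Int U$ such that $U-X\approx\partial U\times[0,\infty)$ and $H^*_c(X;\Z[\pi_1U])$ is a finitely generated projective module concentrated in degree 2.
\end{theorem}

The module in this theorem represents, up to sign, the Wall obstruction of $U$.

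We do not claim that Conditions 1--3 give an actual pseudo-collar in dimension 5. In the PL category they do not (Example \ref{five}), and this is one reason for introducing periodic homotopy collars. The implication (a)$\Rightarrow$(c) fails in dimension 4 (Example \ref{four}). For a non-stable end, $X$ cannot be taken 1-dimensional (Example \ref{graph}).

The main construction is a plus construction carried out by deletion. In Quillen's version \cite{Q}, perfectness supplies 3-cells that cancel the 2-cells used to kill a subgroup. We use no 3-cells. Instead, the 2-cells introduced at one level are cancelled by commutator relations at the next level, and so on out to infinity. The resulting polyhedron resembles one of Cannon's gropes \cite{C}, grown from its caps toward infinity. Being 2-dimensional, it embeds by general position when $n\ge5$. Other embedded forms of the plus construction appear in \cite{DT,GT2}. For stable ends, periodic neighborhoods are due to Siebenmann and his collaborators; see \cite{SGH} and the treatment in \cite{HR}. Section \ref{periodic} includes a proof of the form of this fact that we need.

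Sections \ref{groups} and \ref{background} contain preliminaries. Section \ref{basic} proves (c)$\Rightarrow$(a) and gives the examples. The polyhedra are built in Section \ref{stable}, where (a)$\Rightarrow$(b) is proved. Theorems \ref{pseudo} and \ref{tame} are proved in Section \ref{collars}, and (b)$\Rightarrow$(c) in Section \ref{periodic}.

\section{Some group theory}\label{groups}

An inverse sequence of groups is \emph{stable} if it is pro-isomorphic to a constant sequence, and \emph{semistable} if it is pro-isomorphic to a sequence of surjections. It is \emph{perfectly semistable} if it is pro-isomorphic to a sequence of finitely presented groups and surjections with perfect kernels. A composite of surjections with perfect kernels has perfect kernel \cite[Lemma 1]{G}. The kernel of a surjection between finitely presented groups is the normal closure of a finite set.

Let $H\to G$ be a surjection with kernel $K$. Let $\Phi$ be the free group on a finite set $A\sqcup B$, and let $\varphi\colon\Phi\to H$ be a homomorphism such that $\varphi(A)$ generates $H$ and $\varphi(B)$ normally generates $K$. Write $N$ for the normal closure of $B$ in $\Phi$. Then $\varphi(N)=K$.

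The group $N$ is free on the conjugates of elements of $B$ by elements of $\langle A\rangle$. So any homomorphism $\theta\colon\Phi\to\pi$ that kills $N$ determines a homomorphism to the free $\Z[\pi]$-module on $B$,
\[\rho^\pi\colon N\to\Z[\pi]^B,\qquad \rho^\pi(gyg^{-1})=\theta(g)\,y\quad(g\in\Phi,\ y\in B).\]
It vanishes on $[N,N]$. For the natural map $\Phi\to G$ we write $\rho=\rho^G$ and $F=\Z[G]^B$; in this case $\rho$ is onto. The $\Z[G]$-linear map $\partial\colon F\to K/[K,K]$ with $\partial y=[\varphi(y)]$ satisfies $\partial\rho(w)=[\varphi(w)]$.

\begin{lemma}\label{words}
Let $x\in K$.
\begin{enumerate}
\item If $K$ is perfect, then $x=\varphi(w)$ for some $w\in[N,N]$.
\item If $S\subset F$ is a submodule with $\partial S=K/[K,K]$, then $x=\varphi(w)$ for some $w\in N$ with $\rho(w)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi([N,N])=[K,K]$, which gives (1). For (2), choose $s\in S$ with $\partial s=[x]$, and $w'\in N$ with $\rho(w')=s$. Then $\varphi(w')^{-1}x=\varphi(c)$ for some $c\in[N,N]$. Take $w=w'c$.
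\end{proof}

\section{Ends of manifolds: definitions and background}\label{background}

A \emph{neighborhood of infinity} is a set with relatively compact complement. It is \emph{clean} if it is a closed, connected, codimension 0 PL submanifold missing $\partial M$. Homotopy collars are assumed clean. A sequence $\{U_k\}$ of clean neighborhoods is \emph{neat} if $U_{k+1}\subset\Int U_k$ and $\bigcap U_k=\emptyset$. The groups $G_k=\pi_1(U_k)$, based along a ray, represent $\pi_1(\varepsilon(M))$. We write $R_k=U_k-\Int U_{k+1}$.

The manifold $M$ is \emph{inward tame} if arbitrarily small neighborhoods of infinity deform, within themselves, into compact sets. Equivalently, all clean neighborhoods are finitely dominated. The obstruction $\sigma_\infty(M)$ vanishes exactly when all clean neighborhoods have finite homotopy type, and it suffices to check this on a neat sequence. See \cite{G,GT2}. We call $M$ \emph{collarable} if it has a clean neighborhood $U\approx\partial U\times[0,\infty)$. A \emph{generalized $(n-3)$-neighborhood} is a clean neighborhood $U$ with connected boundary such that $\pi_1(\partial U)\to\pi_1(U)$ is an isomorphism and $(U,\partial U)$ is $(n-3)$-connected.

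Modules over $\Z[\pi_1U]$ serve as local coefficients on all subsets of $U$. Duality isomorphisms involve the usual twist by the orientation character, which we suppress.

\begin{theorem}[Siebenmann]\label{sieb}
\leavevmode
\begin{enumerate}
\item \textup{\cite{S1}} If $n\ge6$, $M$ is inward tame, $\pi_1(\varepsilon(M))$ is stable and $\sigma_\infty(M)=0$, then $M$ is collarable.
\item \textup{\cite{S2}} Let $W$ be a one ended manifold of dimension $\ge5$ with compact boundary. Suppose that $\partial W\hookrightarrow W$ is a homotopy equivalence, and that $\pi_1(\varepsilon(W))$ is stable, with limit mapping isomorphically to $\pi_1(W)$. Then $W\approx\partial W\times[0,\infty)$.
\end{enumerate}
\end{theorem}

Call a neat sequence $\{U_k\}_{k\ge0}$ \emph{standard} if for every $k$:
\begin{itemize}
\item[(S1)] $U_k$ is a generalized $(n-3)$-neighborhood and $G_{k+1}\to G_k$ is onto;
\item[(S2)] $H_*(U_k,\partial U_k;\Z[G_k])$ is a finitely generated projective module $P_k$ concentrated in degree $n-2$;
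\item[(S3)] the map $P_k\to H_{n-2}(U_k,R_k;\Z[G_k])$ is zero.
\end{itemize}
The groups $G_k$ are then finitely presented, and $\pi_1(R_k)\cong G_k$ by van Kampen's theorem.

\begin{proposition}\label{standard}
If $n\ge5$ and $M$ is inward tame, then every neighborhood of infinity contains a standard sequence. If $\pi_1(\varepsilon(M))$ is perfectly semistable, the maps $G_{k+1}\to G_k$ may be taken to have perfect kernels. If it is stable, they may be taken to be isomorphisms.
\end{proposition}

\begin{proof}
Inward tameness implies semistability \cite[Theorem 1.2]{GT1}. So (S1), with the two refinements, is \cite[Theorem 5]{G}, and (S2) is \cite[Lemmas 12 and 13]{G}, where it is also shown that $P_k$ represents $\pm\sigma(U_k)$. These results allow compact boundary, as noted in \cite{GT2}. Since $P_k$ is finitely generated, it is carried by a compact set. Thus (S3) holds after passing to a subsequence.
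\end{proof}

Given a standard sequence, we abbreviate $U=U_0$, $G=G_0$ and $\Lambda=\Z[G]$.

\begin{lemma}\label{Q}
For a standard sequence and $k\ge1$, the module $Q_k=H_2(U,U_k;\Lambda)$ is finitely generated projective, and $Q_{k+1}\to Q_k$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $C_k=U-\Int U_k$. By (S2) and excision, the $\Lambda$-chain complexes of $(U,\partial U)$ and $(U,C_k)$ are equivalent to the projective modules $P_0$ and $\Lambda\otimes_{\Z[G_k]}P_k$, placed in degree $n-2$. The map between them is zero on homology by (S3), so it is null-homotopic. Also $H^{n-1}(U,C_k;\Lambda)=0$. The exact sequence of the triple now shows that restriction
\[\Hom_\Lambda(P_0,\Lambda)=H^{n-2}(U,\partial U;\Lambda)\to H^{n-2}(C_k,\partial U;\Lambda)\]
is an isomorphism. Duality in $C_k$ identifies the target with $H_2(C_k,\partial U_k;\Lambda)=Q_k$, compatibly with the bonding maps.
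\end{proof}

\section{2-polyhedra, periodic homotopy collars and examples}\label{basic}

\begin{lemma}\label{delete}
Let $n\ge5$ and let $X$ be a 2-polyhedron in $M$ with no compact component. (A c-acyclic $X$ has none.)
\begin{enumerate}
\item If $V$ is a clean neighborhood with $X\subset\Int V$, then $V-X\hookrightarrow V$ induces an isomorphism on $\pi_1$. It is a homotopy equivalence if $X$ is c-acyclic.
\item $M-X$ is one ended, and $\pi_1(\varepsilon(M-X))$ is represented by $\{\pi_1(X\cup U_k)\}$ for any neat sequence $\{U_k\}$ in $M$.
\item If $X$ is c-acyclic and $M$ is inward tame, then $M-X$ is inward tame. If also $\sigma_\infty(M)=0$, then $\sigma_\infty(M-X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) is general position. The second follows from Whitehead's theorem and the duality
\[H_i(V,V-X;\Z[\pi_1V])\cong H^{n-i}_c(X;\Z[\pi_1V]).\]
The sets $X\cup U_k$ are connected and decrease to $X$. Choose nested regular neighborhoods $V_k$ of them, thin enough that $\bigcap V_k=X$. Each $V_k$ is a clean neighborhood in $M$, and $\{V_k-X\}$ is a neat sequence in $M-X$. Applying (1) to the $V_k$ gives (2) and (3).
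\end{proof}

Note also that if $V'$ is a clean neighborhood of infinity of $M-X$, then $V'\cup X$ is one of $M$. It has the same boundary and contains $X$ in its interior.

The next result is the implication (c)$\Rightarrow$(a). It holds in every dimension.

\begin{proposition}\label{necessary}
If $M$ has arbitrarily small periodic homotopy collars, then it is inward tame and $\pi_1(\varepsilon(M))$ is perfectly semistable.
\end{proposition}

\begin{proof}
Let $U$ be a periodic homotopy collar, with $h$ and $Y$ as in the definition. Then $U$ deforms into $Y$, which lies in the support of $h$. This gives inward tameness.

Let $G=\pi_1(U)\cong\pi_1(\partial U)$, a finitely presented group, and let $L$ be a $\Z[G]$-module. Since $Y$ is the increasing union of the open sets $U-h^m(U)$ and $H_*(U,Y)$ vanishes with all coefficients, duality gives
\[\varinjlim_m H^*_c(h^m(U);L)=0.\]
Let $H^i_\infty(L)=\varinjlim_V H^i(V;L)$, where $V$ runs over the neighborhoods of infinity. There are exact sequences
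\[H^i_c(h^mU;L)\to H^i(h^mU;L)\to H^i_\infty(L)\to H^{i+1}_c(h^mU;L),\]
so $\varinjlim_m H^i(h^mU;L)\cong H^i_\infty(L)$. Each $h^m(U)\hookrightarrow U$ induces an isomorphism on $\pi_1$. Therefore restriction gives
\begin{equation}\label{star}
H^i(G;L)\cong H^i_\infty(L)\qquad(i=0,1).
\end{equation}

Now let $U'\subset U$ be another periodic homotopy collar, with group $G'$. Applying \eqref{star} to both shows that $H^i(G;L)\to H^i(G';L)$ is an isomorphism for $i=0,1$ and all $L$. Let $I$ be the image of $G'$ in $G$. For $L=\Z[G/I]$, the coset $I$ is fixed by $G'$, hence by $G$. So $G'\to G$ is onto; let $K$ be its kernel. For $L=\Hom(\Z[G],\mathbb Q/\Z)$, Shapiro's lemma gives
\[\Hom(K,\mathbb Q/\Z)=H^1(G';L)\cong H^1(G;L)=0.\]
So $K$ is perfect. A neat sequence of periodic homotopy collars thus exhibits perfect semistability.
\end{proof}

\begin{example}\label{five}
The following well-known manifold shows that ``periodic'' cannot be removed from (c) when $n=5$, even if $\sigma_\infty=0$. Let $F$ be the closed simply connected topological 4-manifold with form $E_8\oplus E_8$. Its Kirby--Siebenmann invariant vanishes, so $F\times\mathbb R$ has a PL structure \cite{FQ}. Let $M$ be a clean neighborhood of one end. Conditions 1--3 hold. A pseudo-collar $U$ in $M$ would be simply connected by \eqref{star}, hence an open collar by Theorem \ref{sieb}(2). Then $\partial U$ would be a PL 4-manifold homotopy equivalent to $F$, contrary to Donaldson's theorem \cite{Do}.
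\end{example}

\begin{example}\label{four}
Let $M^4$ be the complement of a point in the $E_8$-manifold, with a PL structure \cite[\S8.2]{FQ}. Its end is topologically $S^3\times[0,\infty)$, so (a) holds. Suppose that this product contained a periodic homotopy collar $U$. By \eqref{star}, $\pi_1(U)$ acts trivially on every module, so $U$ and $\partial U$ are simply connected. By the Poincar\'e conjecture $\partial U$ is a PL 3-sphere. Since $H_2(U)\to H_2(M)$ is zero, $M-\Int U$ has form $E_8$. Capping it with a ball contradicts Rochlin's theorem. So (c) fails.
\end{example}

\begin{example}\label{graph}
Let $M$ be inward tame, $n\ge5$, and let $X$ be a closed graph such that $M-X$ is one ended with stable fundamental group at infinity. Then $X\cup U_k$ is $U_k$ with a finite graph attached, so $\pi_1(U_k)$ injects into $\pi_1(X\cup U_k)$. By Lemma \ref{delete}(2), $\pi_1(\varepsilon(M))$ is pro-monomorphic. It is also semistable, hence stable. Thus for a non-stable end, such as that of a Davis manifold, the polyhedra in our theorems must have dimension 2.
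\end{example}

\section{Obtaining stable ends}\label{stable}

Let $n\ge5$ and fix a standard sequence $\{U_k\}$. Put $K_k=\ker(G_k\to G)$. For $k\ge1$ choose points $v_k\in\partial U_k$ and properly embedded arcs $t_k\subset R_k$ from $v_k$ to $v_{k+1}$. All loops are based using the ray $\bigcup t_k$.

We build compact polyhedra $X_1\subset X_2\subset\cdots$ in $\Int U$ of dimension at most 2. Each $X_k$ will meet $U_k$ in a bouquet of circles $\Gamma_k\subset\partial U_k$ based at $v_k$. The circles of $\Gamma_k$ will form two finite sets: $A_k$, which generates $G_k$, and $B_k$, which normally generates $K_k$. Different circles may represent the same element. The notation of Section \ref{groups} then applies to
\[\varphi_k\colon\Phi_k=\pi_1(\Gamma_k)\to G_k,\]
and we write $N_k$, $F_k$, $\rho_k$, $\partial_k$ for the associated objects.

\medskip\noindent\textbf{First stage.} Choose $\Gamma_1$. Each $y\in B_1$ is null-homotopic in $R_0$, since $\pi_1(R_0)\cong G$. Form $X_1$ by attaching to $\Gamma_1$ a 2-cell in $R_0$ along each such $y$.

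\medskip\noindent\textbf{Inductive stage.} Suppose that $X_k$ has been built. Choose a finite generating set $A_{k+1}$ of $G_{k+1}$ containing a lift $a'$ of each $a\in A_k$. Choose a finite family $B_{k+1}$ that normally generates $K_{k+1}$. For each $y\in B_{k+1}$ choose a word $w_y\in N_k$ such that $\varphi_k(w_y)$ is the image of $y$ in $G_k$. These words are the choices that matter, and will be specified later.

Realize $A_{k+1}\sqcup B_{k+1}$ by a bouquet $\Gamma_{k+1}\subset\partial U_{k+1}$. The loops
\[a\,t_k\,(a')^{-1}t_k^{-1}\quad(a\in A_k),\qquad w_y\,t_k\,y^{-1}t_k^{-1}\quad(y\in B_{k+1})\]
are trivial in $G_k\cong\pi_1(R_k)$. So they bound singular 2-cells $\alpha_a$ and $\beta_y$ in $R_k$. Put
\[X_{k+1}=X_k\cup t_k\cup\Gamma_{k+1}\cup\bigcup\alpha_a\cup\bigcup\beta_y.\]
Because $2+2<n$, at every stage the open 2-cells may be taken disjointly embedded in $\Int R_k$, missing $t_k$, without changing their homotopy classes.

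The union $X=\bigcup X_k$ is a connected noncompact 2-polyhedron in $\Int U$. It satisfies $X-\Int U_k=X_k$.

\begin{lemma}\label{stages}
For every $k\ge1$:
\begin{enumerate}
\item $X_k$ is homotopy equivalent, rel $\Gamma_k$, to the complex obtained from $\Gamma_k$ by attaching a disk along each circle of $B_k$.
\item $\pi_1(X\cup U_k)\to G$ is an isomorphism.
\item For $\pi=G$ or $\pi=\pi_1(X)$, the homology $H_*(X,X\cap U_k;\Z[\pi])$ is the free module $\Z[\pi]^{B_k}$, concentrated in degree 2. The map from level $k+1$ to level $k$ sends $y\in B_{k+1}$ to $\rho_k^\pi(w_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear for $k=1$. Assume it for $k$. In $X_{k+1}$ replace $X_k$ by $\Gamma_k$ with disks attached, and shrink these disks to $v_k$. The loops $w_y$ become null-homotopic, so each $\beta_y$ may be reattached along $y$ alone. The circles $a\in A_k$ are now free faces of the cells $\alpha_a$. Collapsing these cells, and then $t_k$, proves (1) for $k+1$.

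Since $X\cup U_k=X_k\cup_{\Gamma_k}U_k$, statement (1) gives $\pi_1(X\cup U_k)=G_k/K_k$. This is (2).

The first part of (3) follows from (1) and excision. Moreover $X_k$ has the homotopy type of a graph, so the boundary map
\[H_2(X_k,\Gamma_k;\Z[\pi])\to H_1(\Gamma_k;\Z[\pi])\]
is injective. Hence any null-homotopy in $X_k$ of a loop $w\in N_k$ represents $\rho^\pi_k(w)$. In particular the basis element $y\in B_{k+1}$ is represented by $\beta_y$ together with a null-homotopy of $w_y$ in $X_k$. Since $\beta_y\subset U_k$, its image at level $k$ is $\rho_k^\pi(w_y)$.
\end{proof}

\begin{proposition}\label{acyclic}
If the maps $G_{k+1}\to G_k$ of a standard sequence have perfect kernels, then there is a c-acyclic 2-polyhedron $X\subset\Int U$ such that $\pi_1(X\cup U_k)\to G$ is an isomorphism for all $k\ge1$.
\end{proposition}

\begin{proof}
Each $K_k$ is perfect. By Lemma \ref{words}(1) we may choose every $w_y$ in $[N_k,N_k]$. The maps in Lemma \ref{stages}(3), with $\pi=\pi_1(X)$, are then zero. For any $\Z[\pi]$-module $L$, the cohomology $H^*(X,X\cap U_k;L)$ is $\Hom_{\Z[\pi]}(\Z[\pi]^{B_k},L)$, in degree 2. So
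\[H^*_c(X;L)=\varinjlim_k H^*(X,X\cap U_k;L)=0.\qedhere\]
\end{proof}

Propositions \ref{standard} and \ref{acyclic} and Lemma \ref{delete} prove (a)$\Rightarrow$(b), together with the last sentence of the Main Theorem.

\section{Obtaining open collars}\label{collars}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Let $U$ be a pseudo-collar, and choose a neat sequence of homotopy collars with $U_0=U$. By the proof of Proposition \ref{necessary}, the maps $G_{k+1}\to G_k$ are onto with perfect kernels. The sequence is standard, with all $P_k=0$. Take $X$ from Proposition \ref{acyclic}. By Lemma \ref{delete}, $\partial U\hookrightarrow U-X$ is a homotopy equivalence, and the fundamental group at infinity of $U-X$ is stable and maps isomorphically to $\pi_1(U-X)$. Theorem \ref{sieb}(2) gives $U-X\approx\partial U\times[0,\infty)$.

Conversely, let $V$ be a neighborhood of infinity and $X\subset\Int V$ a c-acyclic 2-polyhedron with $M-X$ collarable. Then $V-X$ contains an open collar neighborhood $V'$ of the end of $M-X$. The set $V'\cup X\subset V$ is a clean neighborhood in $M$ with boundary $\partial V'$. Both inclusions $\partial V'\hookrightarrow V'\hookrightarrow V'\cup X$ are homotopy equivalences, the second by Lemma \ref{delete}(1). So $M$ has arbitrarily small homotopy collars.
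\end{proof}

Without perfectness the words $w_y$ cannot be put in $[N_k,N_k]$. We choose them instead so that $X$ carries exactly the compactly supported cohomology of $U$.

\begin{proposition}\label{collar}
If $n\ge5$ and $\{U_k\}$ is a standard sequence, there is a 2-polyhedron $X\subset\Int U$ with $U-X\approx\partial U\times[0,\infty)$. Moreover $H^*_c(X;\Lambda)$ is isomorphic to $P_0$, concentrated in degree 2.
\end{proposition}

\begin{proof}
We use the construction of Section \ref{stable}. Inclusion induces maps
\[q_k\colon F_k=H_2(X,X\cap U_k;\Lambda)\to Q_k=H_2(U,U_k;\Lambda).\]
Let $b_k\colon F_{k+1}\to F_k$ and $\iota_k\colon Q_{k+1}\to Q_k$ be the bonding maps, so that $q_kb_k=\iota_kq_{k+1}$. By Lemma \ref{Q}, each $Q_k$ is finitely generated projective and each $\iota_k$ is an isomorphism. The boundary map
\[Q_k\to H_1(U_k;\Lambda)=K_k/[K_k,K_k]\]
is onto, because $H_1(U;\Lambda)=0$. Its composite with $q_k$ is $\partial_k$.

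We arrange inductively that each $q_k$ is onto. The preimage of $\partial U_1$ in the universal cover of $R_0$ is connected. So the Hurewicz map
\[\pi_2(R_0,\partial U_1)\to H_2(R_0,\partial U_1;\Lambda)=Q_1\]
is onto. At the first stage, include among the 2-cells of $X_1$ finitely many that generate $Q_1$. Then $q_1$ is onto.

Suppose that $q_k$ is onto. Choose a section $s_k\colon Q_k\to F_k$, and let $S_k$ be its image. Then $\partial_kS_k=K_k/[K_k,K_k]$. We put two kinds of elements into $B_{k+1}$.
\begin{itemize}
\item Take a finite set normally generating $K_{k+1}$. For each member $y$, use Lemma \ref{words}(2) to choose $w_y$ with $\rho_k(w_y)\in S_k$.
\item For each member $s$ of a finite generating set of $S_k$, choose $w\in N_k$ with $\rho_k(w)=s$. Lift $\varphi_k(w)$ to an element $y\in K_{k+1}$, and set $w_y=w$.
\end{itemize}
By Lemma \ref{stages}(3), $b_k$ has image $S_k$. Hence $q_{k+1}$ is onto, and
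\[b_k=(s_k\iota_k)\,q_{k+1},\qquad \iota_k=q_k\,(s_k\iota_k).\]
Thus $\{q_k\}$ is a pro-isomorphism.

Both $(U,U_k)$ and $(X,X\cap U_k)$ have vanishing $\Lambda$-homology in degrees 0 and 1. So the restriction $H^2_c(U;\Lambda)\to H^2_c(X;\Lambda)$ is the direct limit of the maps
\[q_k^*\colon\Hom_\Lambda(Q_k,\Lambda)\to\Hom_\Lambda(F_k,\Lambda),\]
and is an isomorphism. For $i\ne2$ we have $H^i_c(X;\Lambda)=0$ by Lemma \ref{stages}(3), and $H^i_c(U;\Lambda)\cong H_{n-i}(U,\partial U;\Lambda)=0$ by (S2). By duality,
\[H_*(U,\partial U;\Lambda)\to H_*(U,U-X;\Lambda)\]
is therefore an isomorphism. This identifies $H_c^2(X;\Lambda)$ with $P_0$, and gives $H_*(U-X,\partial U;\Lambda)=0$.

Since $\pi_1(\partial U)\cong\pi_1(U-X)\cong G$, the inclusion $\partial U\hookrightarrow U-X$ is a homotopy equivalence. Lemmas \ref{delete}(2) and \ref{stages}(2) supply the remaining hypotheses of Theorem \ref{sieb}(2).
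\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
One direction follows from Propositions \ref{standard} and \ref{collar}. For the other, let $U$ and $X$ be as in the statement, and put $\Lambda=\Z[\pi_1U]$. Then $\pi_1(U)\cong\pi_1(U-X)\cong\pi_1(\partial U)$ is finitely presented. Also
\[H_i(U,\partial U;\Lambda)\cong H_i(U,U-X;\Lambda)\cong H^{n-i}_c(X;\Lambda)\]
is finitely generated projective and concentrated in one degree. As $\partial U$ is compact, the $\Lambda$-chain complex of $U$ is equivalent to a finite complex of finitely generated projective modules. By Wall's criterion \cite{W}, $U$ is finitely dominated.
\end{proof}

\section{Obtaining periodic homotopy collars}\label{periodic}

We need to engulf a 2-polyhedron in a pair that is only 1-connected. The following is a form of Zeeman's engulfing theorem \cite{HZ}. We give a proof by the method of Stallings \cite{St}.

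\begin{lemma}\label{engulf}
Let $W$ be a connected $n$-manifold without boundary, $n\ge5$, and let $O\subset W$ be a connected open set with $\pi_1(O)\to\pi_1(W)$ onto. Let $J_0\subset J$ be closed subpolyhedra of $W$ of dimension at most 2, with $J_0\subset O$ and $J_1=\overline{J-J_0}$ compact. If $J$ deforms into $O$ rel $J_0$, then a compactly supported isotopy of $W$ carries $O$ onto a set containing $J$.
\end{lemma}

\begin{proof}
We keep the name $O$ for its successive images, and use two moves. Let $T\subset O$ be a closed polyhedron.

\emph{Move 1.} If $T'$ collapses to $T$ by finitely many elementary collapses, then $T'$ can be engulfed by a compactly supported isotopy fixing $T$. This is the basic step of \cite{St}.

\emph{Move 2.} If $\dim T\le2$ and $\gamma$ is an arc meeting $T$ exactly in its endpoints, then $T\cup\gamma$ can be engulfed in the same way. Indeed, $\gamma$ is homotopic rel endpoints to an arc $\gamma'\subset O$. By general position $\gamma\cup\gamma'$ bounds an embedded disk meeting $T$ only in the two endpoints. This disk collapses to $\gamma'$, so Move 1 applies.

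Now put
\[D=J\cup(J_1\times I),\qquad D_0=J_0\cup\big((J_0\cap J_1)\times I\big)\cup(J_1\times1),\]
where $J_1$ is identified with $J_1\times0$. Note that $\dim D_0\le2$. The deformation is a map $f\colon D\to W$ which is the inclusion on $J$ and has $f(D_0)\subset O$. Triangulate $D$ so that it collapses simplicially to $D_0$, and so finely that each 3-simplex maps into the interior of an $n$-ball. Perturb $f$, rel $J$, to be a PL embedding on the 2-skeleton, preserving these properties.

Let $D_0\subset D_1\subset\dots\subset D_r=D$ be the elementary expansions, and let $T_i$ be the image of the 2-skeleton of $D_i$. We have $T_0\subset O$. Assuming $T_i\subset O$, we engulf $T_{i+1}$.

If the expansion adds a simplex of dimension at most 2, use Move 1. Otherwise it adds a 3-simplex $\sigma$ with free face $\tau$, and $T_{i+1}=T_i\cup f(\tau)$. By unknotting in codimension at least 3 \cite[Chapter 7]{RS}, the sphere $f(\partial\sigma)$ bounds a PL 3-ball $B$. By general position, $B\cap T_i$ consists of the disk $B_0=f(\partial\sigma-\Int\tau)$ and finitely many interior points of $B$. Identify $(B,B_0)$ with $(B_0\times I,B_0\times0)$ so that these points lie on different vertical lines, and join them to $B_0$ by vertical arcs. Engulf the arcs one at a time by Move 2. Since $T_i\cup B$ collapses to the union of $T_i$ and the arcs, Move 1 then engulfs $T_i\cup B\supset T_{i+1}$.

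Finally, $J\subset T_r$.
\end{proof}

\begin{proposition}\label{compress}
Let $E$ be a one ended inward tame $n$-manifold with compact boundary, $n\ge5$, such that $\pi_1(\varepsilon(E))$ is stable. Then $E$ has arbitrarily small periodic homotopy collars.
\end{proposition}

\begin{proof}
Choose a standard sequence $\{U_k\}$ in the given neighborhood, with all maps $G_{k+1}\to G_k$ isomorphisms. We show that $U_1$ is a periodic homotopy collar. Proposition \ref{collar}, applied to $\{U_k\}_{k\ge1}$, gives a 2-polyhedron $J\subset\Int U_1$ with $U_1-J\approx\partial U_1\times[0,\infty)$.

\emph{Step 1: engulfing $J$.} By Lemma \ref{Q}, $H_2(U_0,U_3;\Lambda)\to H_2(U_0,U_1;\Lambda)$ is injective. So $H_2(U_1,U_3;\Lambda)\to H_2(U_0,U_3;\Lambda)$ is zero. All these spaces have the same fundamental group, so by the Hurewicz theorem $\pi_2(U_1,U_3)\to\pi_2(U_0,U_3)$ is zero. Since $(U_1,U_3)$ is 1-connected, the 1-skeleton of $J$ deforms into $U_3$ within $U_1$, rel $J\cap U_3$. The 2-cells can then be deformed into $U_3$ within $\Int U_0$. Lemma \ref{engulf} gives a homeomorphism $g$, isotopic to the identity with compact support in $\Int U_0$, such that $g(\Int U_2)\supset J$.

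\emph{Step 2: constructing $h$.} The set $U_1-g(\Int U_2)$ is compact and misses $J$. So it lies in $\partial U_1\times[0,s)$ for some $s$. Extend the product structure by an outer collar $\partial U_1\times[-1,0]\subset\Int U_0$. Let $f$ be a push along the lines of $\partial U_1\times[-1,s+1]$ taking level $0$ to level $s$. Then $h=g^{-1}f$ is isotopic to the identity with compact support in $\Int U_0$, and
\[h(U_1)\subset\Int U_2.\]
Because of the isotopy, and because $G_1\cong G_0$, the inclusion $h(U_1)\hookrightarrow U_1$ induces an isomorphism on $\pi_1$.

\emph{Step 3: the homotopy equivalence.} Let $Y_m=U_1-\Int h^m(U_1)$, so that $Y=\bigcup Y_m$. Van Kampen's theorem gives $\pi_1(Y_m)\cong\pi_1(U_1)$, hence $\pi_1(Y)\cong\pi_1(U_1)$. Since $R_1\subset Y_1$, property (S3) shows that
\[H_*(U_1,Y_0;\Lambda)\to H_*(U_1,Y_1;\Lambda)\]
is zero. By excision, $h^m$ identifies this map with $H_*(U_1,Y_m;\Lambda)\to H_*(U_1,Y_{m+1};\Lambda)$, which is therefore zero too. Passing to the limit gives $H_*(U_1,Y;\Lambda)=0$. So $Y\hookrightarrow U_1$ is a homotopy equivalence.
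\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)}]
Given a neighborhood of infinity $V$, take $X\subset\Int V$ as in (b). By Proposition \ref{compress}, $V-X$ contains a periodic homotopy collar $V'$ for $M-X$, with homeomorphism $h$ and set $Y$. Since $h$ has compact support in $M-X$, it extends by the identity to $M$. The clean neighborhood $V'\cup X\subset V$ has boundary $\partial V'$, and determines the same set $Y$. By Lemma \ref{delete}(1), the inclusions $V'\hookrightarrow V'\cup X$ and $h(V')\hookrightarrow h(V')\cup X$ are homotopy equivalences. So $V'\cup X$ is a periodic homotopy collar in $M$. This completes the proof of the Main Theorem.
\end{proof}

The engulfing lemma also shows that the stable manifold in (b) is canonical. Given a standard sequence, say that a c-acyclic 2-polyhedron $X\subset\Int U$ \emph{stabilizes} $U$ if the maps $\pi_1(X\cup U_k)\to G$ form a pro-isomorphism onto the constant sequence.

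\begin{proposition}\label{unique}
Let $M$ be inward tame, $n\ge5$. If $X$ and $X'$ both stabilize $U$, then $M-X\approx M-X'$.
\end{proposition}

\begin{proof}
After a small isotopy, $X\cap X'=\emptyset$. By van Kampen's theorem, $\{\pi_1(X\cup X'\cup U_k)\}$ is pro-isomorphic to the sequence of pushouts of $G\leftarrow G_k\to G$. These pushouts equal $G$, since $G_k\to G$ is onto. So $X\cup X'$ also stabilizes $U$. Put $E=M-X$. By symmetry it suffices to prove that $E-X'\approx E$.

Apply Lemma \ref{delete} and Proposition \ref{standard} to $E$ and to $E-X'$. We obtain arbitrarily small clean neighborhoods of infinity $V$ of $E$, and clean neighborhoods $W$ of $E$ which contain $X'$ in their interiors and decrease to $X'$. The fundamental groups of all of them map isomorphically to $G$.

Let $V\subset\Int W$ be two such sets. The pair $(W,V)$ is 1-connected, and $\pi_2(W,V)$ is an abelian local system on $W$. The only obstruction to deforming $X'$ into $V$ within $W$, rel its intersection with some smaller neighborhood of infinity, lies in $H^2_c(X';\pi_2(W,V))=0$. By Lemma \ref{engulf} there is a homeomorphism $g$, with compact support in $\Int W$, such that $g(\Int V)\supset X'$. The open set $g(\Int V)$ contains all sufficiently small sets $W$.

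Fix a neat sequence $\{V_j\}$ in $E$ and a first set $W_1$, and let $\psi_0$ be the identity. Given $W_j$ and a compactly supported $\psi_{j-1}$, choose $V\subset\Int W_j$ with $\psi_{j-1}(V)\subset V_j$. Choose $g$ as above, and then $W_{j+1}\subset W_j\cap g(\Int V)$, making sure that $\bigcap W_j=X'$. Put $\psi_j=\psi_{j-1}g^{-1}$. Then $\psi_j=\psi_{j-1}$ outside $W_j$, and $\psi_j(W_{j+1})\subset V_j$. So the $\psi_j$ are locally eventually constant on $E-X'$. Their limit is an open embedding whose image contains every $E-V_j$, hence a homeomorphism onto $E$.
\end{proof}

Thus each $U$ that begins a standard sequence with perfect kernels determines a manifold $M_U=M-X$ with stable end. By Theorem \ref{pseudo} and its proof, a manifold $M$ of dimension $n\ge5$ satisfying (a) is pseudo-collarable exactly when $M_U$ is collarable for arbitrarily small such $U$.

\section{Questions}

Example \ref{four} rules out (c) in dimension 4, but says nothing about (b). There a 2-polyhedron has codimension 2, so it need not embed by general position, and deleting it can change the fundamental group. Is there a version of (b), or of Theorem \ref{tame}, for 4-manifolds?

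The passage from $M$ to $M-X$ uses only general position for 2-complexes. It is natural to ask whether it can be carried out for manifolds with noncompact boundary as in \cite{Gu}, for group actions, or with control over a parameter space. In each setting it would transfer end theorems from stable to perfectly semistable fundamental groups.

\end{document}
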